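# Optimal detection methods to rule out bi-entangling operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much error a gate can tolerate and still be detected as not bi-entangling. Let $U$ act on two $d$-dimensional systems, at operator-norm distance $\eta$ from the non-entangling gates. First we show that one witness, computable by semidefinite programming, detects every channel within diamond distance $\Omega(\eta/\log\log d)$ of $U$. No witness can go beyond $\eta$, and the fidelity witness of Macchiavello and Rossi may reach only $O(1/d^2)$ at constant $\eta$. Then we show that the factor $\log\log d$ is necessary, because some gates far from all non-entangling ones are approximated by separable channels to accuracy $O(1/\log\log d)$. Finally, for every two-qubit gate we give the exact threshold under arbitrary probabilistic noise, with an optimal witness in closed form.

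## 1. Introduction

A witness certifies a property of a quantum channel from a single expectation value, provided that the channel is close enough to a known target. Macchiavello and Rossi [1, 2] developed this idea into the quantum channel detection (QCD) method. In Ref. [2] they applied it to completely co-positive (CCOP) channels and to the bi-entangling (BE) operations of Virmani, Huelga and Plenio [3], which are classically simulable. Their BE witness measures the fidelity with the target gate. They did not determine how its error tolerance compares with the best possible one.

Several related results are known. Harrow and Nielsen [4] computed noise thresholds for the separability of gates, and Ref. [3] found the BE threshold of the CNOT gate under arbitrary noise. Witnesses finer than the fidelity are available for multipartite states [5, 6]. Closeness to product gates has been studied in the Hilbert–Schmidt norm [7, 8], which averages over inputs. For approximately causal unitaries, operator-norm stability holds with constants independent of the dimension [9]. To our knowledge, no bound of optimal order was known for the diamond distance of a general gate from the BE, or even the separable, channels.

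In this work we obtain such a bound, and we solve the two-qubit problem exactly for probabilistic noise. In Sec. 2 we review the QCD method and define the detection radius. In Sec. 3 we study gates close to operations with positive partial transpose (PPT). In Sec. 4 we derive the main bound, and in Sec. 5 we prove that its order is optimal. Two-qubit gates are treated in Sec. 6, and Sec. 7 summarizes the results.

## 2. The general QCD method

Let $\mathcal M$ be a channel on two systems $A,B$ of dimension $d\ge2$. Its Choi state $C_{\mathcal M}$ is obtained by applying $\mathcal M$ to $|\alpha\rangle$, the product of maximally entangled states on $AC$ and $BD$. For an operator $K$ we write $|K\rangle=(K\otimes\mathbb 1)|\alpha\rangle$. The channel of a gate $U$ is $\mathcal U$, and its Choi state is $C_U$. We denote the operator norm by $\|\cdot\|$ and the diamond distance by $\Delta(\mathcal M,\mathcal N)=\frac12\|\mathcal M-\mathcal N\|_\diamond$.

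A BE operation is a convex combination of a separable channel, a swap $S$ followed by a separable channel, and an entanglement breaking (EB) channel. Their Choi states are separable across $AC|BD$, $AD|BC$ and $AB|CD$, respectively. A witness is a Hermitian operator $W$ with $\mathrm{Tr}[WC_{\mathcal M}]\ge0$ for all BE operations. We define its *detection radius* around $U$ as

$$r(W)=\min\{\Delta(\mathcal M,\mathcal U):\ \mathcal M\text{ a channel with }\mathrm{Tr}[WC_{\mathcal M}]\ge0\}.$$

Every error smaller than $r(W)$ is tolerated, whether coherent or stochastic.

The non-entangling gates $V_A\otimes V_B$ and $S(V_A\otimes V_B)$ form a group $G$, and they are BE. Hence every witness obeys

$$r(W)\le\eta(U):=\min_{V\in G}\|U-V\|. \tag{1}$$

The witness of Ref. [2] is $W_{BE,U}=\alpha_{BE}^2\mathbb 1-C_U$, where $\alpha_{BE}$ is the largest Schmidt coefficient of $|U\rangle$ over the three cuts. Its radius is

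$$r(W_{BE,U})=1-\alpha_{BE}^2\le\eta(U)^2. \tag{2}$$

Indeed, $\langle U|C_{\mathcal M}|U\rangle\ge1-\Delta(\mathcal M,\mathcal U)$, with equality for mixtures of $U$ with a gate orthogonal to it. The last inequality follows from $\mathrm{Re}\langle V|U\rangle\ge1-\|U-V\|^2/2$.

Following the idea of Ref. [5], we enlarge the BE set to the set PM of channels with

$$C_{\mathcal M}=C_1+C_2+C_3, \tag{3}$$

where the $C_i\ge0$ are PPT across $AC|BD$, $AD|BC$ and $AB|CD$, respectively. The three terms need not be trace preserving separately. Thus PM contains the CCOP channels on $AB$, and all channels whose Choi state is in the set $S_{BE}$ of Ref. [2]. We will often use that a PPT operator $\sigma\ge0$ satisfies

$$\langle\psi|\sigma|\psi\rangle\le\lambda^2\,\mathrm{Tr}\,\sigma, \tag{4}$$

where $\lambda$ is the largest Schmidt coefficient of $\psi$. This holds because the partial transpose of $|\psi\rangle\langle\psi|$ has norm $\lambda^2$.

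Let $\delta(U)=\min_{\mathcal M\in PM}\Delta(\mathcal M,\mathcal U)$. For channels one has [10]

$$\Delta(\mathcal M,\mathcal N)=\max_Z\mathrm{Tr}[Z(C_{\mathcal M}-C_{\mathcal N})],$$

where $0\le Z\le d^2\,\mathbb 1_{AB}\otimes\rho_{CD}$ for some state $\rho$. Both this set and PM are compact, convex and described by semidefinite constraints. By the minimax theorem, one operator $Z_U$ satisfies $\mathrm{Tr}[Z_U(C_U-C_{\mathcal M})]\ge\delta(U)$ on all of PM. It is found by a semidefinite program of size polynomial in $d$. Therefore

$$W_U=\big(\mathrm{Tr}[Z_UC_U]-\delta(U)\big)\mathbb 1-Z_U \tag{5}$$

is a witness. Since $\mathrm{Tr}[W_UC_{\mathcal M}]\le\Delta(\mathcal M,\mathcal U)-\delta(U)$ for every channel, its radius is $\delta(U)$. Our task is to bound $\delta(U)$ from below.

## 3. PPT operations

A completely positive map on $AB$ is a PPT operation if its Choi operator is PPT across $AC|BD$. Throughout we set

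$$\ell_d=\ln(2\log_2 4d)\ge\ln 6 .$$

**Proposition 1.** *If a trace non-increasing PPT operation $\mathcal P$ satisfies $\|\mathcal P-\mathcal U\|_\diamond\le\epsilon$, then $\|U-V_A\otimes V_B\|\le90\,\ell_d\,\epsilon$ for some unitaries $V_A,V_B$.*

We first need a spectral estimate. Let $\|y\|_\pi$ be the sum of the Schmidt coefficients of a vector $y$ of $AB$. It is a norm, and $\|y\|\le\|y\|_\pi\le\sqrt d\,\|y\|$.

**Lemma 1.** *Let $U'=\mathbb 1+T+E$ be unitary and $0<\tau\le1/8$. If $\|E\|\le\tau$ and $\|Ty\|_\pi\le\tau\|y\|_\pi$ for all $y$, then $\|U'-\mathbb 1\|\le8\ell_d\tau$.*

The proof is a Phragmén–Lindelöf argument, of the kind used for Levinson's log-log theorem.

*Proof.* We may assume $\|U'-\mathbb 1\|>4\tau$. Choose an eigenvalue $\lambda=e^{\pm i\theta}$ of $U'$, with $0<\theta\le\pi$ and $2\sin(\theta/2)=\|U'-\mathbb 1\|$. Let $x$ be a corresponding unit eigenvector. Since $\|T^n\|\le\sqrt d\,\tau^n$, the function

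$$F(z)=\langle x|E\,(z-1-T)^{-1}|x\rangle$$

is analytic for $|z-1|>\tau$. It has three properties.

- $F(\lambda)=1$, because $\langle x|(\lambda-1-T)=\langle x|E$.
- $|F(z)|\le\sqrt d$ for $|z-1|\ge2\tau$, by the Neumann series.
- $|F(z)|\le1/2$ if also $\big||z|-1\big|\ge3\tau$. Here $z-1-T=(z-U')+E$ has an inverse of norm at most $1/(2\tau)$.

Put $z=\lambda e^{iw}$ on the rectangle $|\mathrm{Re}\,w|\le\theta/2$, $|\mathrm{Im}\,w|\le4\tau$. On it, $|z-1|\ge\sin(\theta/2)>2\tau$. On its horizontal sides, $\big||z|-1\big|\ge1-e^{-4\tau}\ge3\tau$. Hence $\log_2|2F|$ is at most $0$ on the horizontal sides and at most $\frac12\log_24d$ on the vertical sides.

The harmonic function $v(w)=\mathrm{Re}\cosh(\pi w/12\tau)$ is positive on the rectangle. On the vertical sides it is at least $\frac12\cosh(\pi\theta/24\tau)$. The maximum principle for the subharmonic function $\log_2|2F|$ gives

$$\log_2|2F(\lambda e^{iw})|\le\frac{v(w)\,\log_24d}{\cosh(\pi\theta/24\tau)} .$$

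At $w=0$ this reads $\cosh(\pi\theta/24\tau)\le\log_24d$. Thus $\|U'-\mathbb 1\|\le\theta\le(24/\pi)\ell_d\tau\le8\ell_d\tau$. ∎

*Proof of Proposition 1.* If $\epsilon>1/80$, then $90\ell_d\epsilon>2$ and there is nothing to prove. So let $0<\epsilon\le1/80$, and let $K_k$ be Kraus operators of $\mathcal P$.

Let $f,f_0$ be linear functionals on the operators of $A$, and $g,g_0$ functionals on those of $B$. They correspond to vectors of $AC$ and $BD$. Positivity of a $2\times2$ minor of the partially transposed Choi operator gives

$$\Big|\sum_k(f\otimes g)(K_k)\,\overline{(f_0\otimes g_0)(K_k)}\Big|^2\le\sum_k|(f\otimes g_0)(K_k)|^2\ \sum_k|(f_0\otimes g)(K_k)|^2. \tag{6}$$

We always take $f_0$ and $g_0$ to be $X\mapsto\langle0|X|0\rangle$.

*Step 1: a reference input.* The operator $\mathcal P(|00\rangle\langle00|)$ is PPT, and its overlap with $U|00\rangle$ is at least $1-\epsilon$. By Eq. (4), after applying local unitaries at the output we may assume

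$$u:=\langle00|U|00\rangle\ge\sqrt{1-\epsilon}.$$

For an operator $K$ write $K^A={}_B\langle0|K|0\rangle_B$, $K^B={}_A\langle0|K|0\rangle_A$ and $K^0=\langle00|K|00\rangle$. Define $M=\sum_k\overline{K_k^0}\,K_k$. Then $M|y\rangle=\mathcal P(|y\rangle\langle00|)|00\rangle$, and so

$$\|M-uU\|\le\epsilon,\qquad 1-2\epsilon\le M^0=\sum_k|K_k^0|^2\le1. \tag{7}$$

*Step 2: the local unitaries.* Fix a unit vector $x$, and use Eq. (6) with $f(X)=\langle a|X|x\rangle$ and $g(X)=\langle b|X|0\rangle$. Summing over basis vectors $a$ and $b\ne0$ gives

$$\sum_{a,\,b\ne0}|\langle ab|M|x0\rangle|^2\le1-M^0\le2\epsilon .$$

By Eq. (7), the same sum for $U$ is at most $(\sqrt{2\epsilon}+\epsilon)^2/(1-\epsilon)\le3\epsilon$. Hence all singular values of $U^A$ lie in $[1-2\epsilon,1]$. The unitary $V_A$ in its polar decomposition satisfies $\|U^A-V_A\|\le2\epsilon$. We define $V_B$ in the same way and put $V=V_A\otimes V_B$.

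*Step 3: the non-local part.* Consider

$$T_0=M-M^A\otimes V_B-V_A\otimes M^B+M^0V .$$

Replacing $M$ by $uU$ in the four terms costs at most $4\epsilon$. Replacing then $U^A,U^B,U^0$ by $V_A,V_B,1$ costs at most $5\epsilon$. Therefore

$$\|T_0-u(U-V)\|\le9\epsilon. \tag{8}$$

Now fix unit vectors $x,y$, and let $a_i,b_i$ be Schmidt bases of $T_0|xy\rangle$. Use Eq. (6) with

$$f(X)=\langle a_i|X|x\rangle-\langle a_i|V_A|x\rangle\langle0|X|0\rangle,\qquad g(X)=\langle b_i|X|y\rangle-\langle b_i|V_B|y\rangle\langle0|X|0\rangle .$$

Its left-hand side is $|\langle a_ib_i|T_0|xy\rangle|^2$. Call the two factors on the right $p_i$ and $q_i$. Then

$$\sum_ip_i=\sum_k\|(K_k^A-K_k^0V_A)x\|^2\le2-2\,\mathrm{Re}\langle x|V_A^\dagger M^A|x\rangle\le2-2\big[u(1-2\epsilon)-\epsilon\big]\le8\epsilon,$$

and the same holds for $\sum_iq_i$. It follows that $\|T_0|xy\rangle\|_\pi\le\sum_i\sqrt{p_iq_i}\le8\epsilon$. By the triangle inequality, $\|T_0\psi\|_\pi\le8\epsilon\|\psi\|_\pi$ for every vector $\psi$.

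Local unitaries preserve $\|\cdot\|_\pi$. Together with Eq. (8), this shows that Lemma 1 applies to $U'=V^\dagger U$, with $T=V^\dagger T_0/u$ and $\tau=10\epsilon$. We obtain $\|U-V\|\le80\ell_d\epsilon$. ∎

## 4. Bi-entangling operations

We can now state the main result.

**Theorem 1.** *For every $d\ge2$ and every gate $U$, the witness (5) satisfies*

$$\max\Big\{1-\alpha_{BE}^2,\ \frac{\eta(U)}{1620\,\ell_d}\Big\}\le r(W_U)\le\eta(U). \tag{9}$$

*In particular, its radius is within a factor $O(\log\log d)$ of that of any witness.*

*Proof.* The upper bound is Eq. (1). By Eq. (4), $W_{BE,U}$ is non-negative on PM, so $\delta(U)\ge1-\alpha_{BE}^2$. For the remaining bound, take $\mathcal M\in PM$ at distance $\delta=\delta(U)$ from $\mathcal U$, decomposed as in Eq. (3). We show that one term dominates on every input.

Let $\lambda_1,\lambda_2$ be the largest Schmidt coefficients of $|U\rangle$ across $AC|BD$ and $AD|BC$. On two copies of $|U\rangle$, let $F_X$ exchange the two copies of subsystem $X$. The operator $(\mathbb 1-F_AF_C)(\mathbb 1-F_AF_D)$ is positive, so the reduced states of $|U\rangle$ obey

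$$\lambda_1^4+\lambda_2^4\le\mathrm{Tr}\rho_{AC}^2+\mathrm{Tr}\rho_{AD}^2\le1+\mathrm{Tr}\rho_{CD}^2\le\tfrac54 .$$

Composing both channels with a swap if necessary, we may assume $\lambda_2^2\le\sqrt{5/8}<4/5$. Across $AB|CD$, all squared Schmidt coefficients equal $1/d^2$. With $w=\mathrm{Tr}[C_2+C_3]$, Eq. (4) gives $1-\delta\le\langle U|C_{\mathcal M}|U\rangle\le1-w/5$. Hence

$$\langle U|C_2+C_3|U\rangle\le\tfrac45w\le4\delta. \tag{10}$$

Choose Kraus operators $K_k$ of $\mathcal M$ separately for the three terms, and put $c_k=\mathrm{Tr}[U^\dagger K_k]/d^2$. For a unit vector $y$ and an orthonormal basis $\{|j\rangle\}$ of $AB$,

$$\sum_k\bar c_kK_k|y\rangle=\frac1{d^2}\sum_j\mathcal M(|y\rangle\langle j|)\,U|j\rangle .$$

This vector is within $2\delta$ of $U|y\rangle$. Since $\sum_k|c_k|^2\le1$, we get

$$\sum_k\|(K_k-c_kU)y\|^2\le2-2(1-2\delta)=4\delta .$$

Now restrict the sums to the Kraus operators of $C_2+C_3$. By Eq. (10), $\sum|c_k|^2\le4\delta$, and the triangle inequality gives $\sum\|K_ky\|^2\le16\delta$. This part of $\mathcal M$ therefore has diamond norm at most $16\delta$.

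The PPT operation with Choi operator $C_1$ is thus within $18\delta$ of $\mathcal U$ in diamond norm. Proposition 1 yields $\eta(U)\le1620\,\ell_d\,\delta$. ∎

To evaluate $\eta$ in examples we use a simple observation. If $U$ acts as the identity on all vectors $|x0\rangle$ and $|0x\rangle$, then

$$\eta(U)\ge\tfrac14\|U-\mathbb 1\|. \tag{11}$$

To see this, let $V=V_A\otimes V_B$ and $t=\|U-V\|$, and put $a=\langle0|V_A|0\rangle$, $b=\langle0|V_B|0\rangle$. Compressing $U-V$ shows that $\|\mathbb 1-bV_A\|$, $\|\mathbb 1-aV_B\|$ and $|1-ab|$ are all at most $t$. So $\|\mathbb 1-V\|\le3t$ and $\|U-\mathbb 1\|\le4t$. For $V=S(V_A\otimes V_B)$, the input $|x0\rangle$ with $x\perp V_B|0\rangle$ gives $\|U-V\|\ge\sqrt2$.

As an example, take the reflection

$$U=\mathbb 1-2|\Phi\rangle\langle\Phi|,\qquad|\Phi\rangle=\frac1{\sqrt{d-1}}\sum_{i=1}^{d-1}|ii\rangle .$$

Here $\alpha_{BE}\ge1-2/d^2$, so the fidelity witness has radius at most $4/d^2$. Testing for entanglement generation is also inefficient. On any input that is a product across $A|B$, even with local ancillas, $U$ differs from the identity by at most $2/\sqrt{d-1}$. In contrast, Eq. (11) gives $\eta\ge1/2$. For $n$ qubits on each side, Theorem 1 thus raises the radius from $O(4^{-n})$ to $\Omega(1/\log n)$.

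The witness $W_U$ can be measured with a single experimental setting. Let $\rho$ be the state associated with $Z_U$. One prepares $d\,(\mathbb 1\otimes\sqrt\rho)|\alpha\rangle$ and applies the channel to $AB$. One then performs the two-outcome measurement with effect $\rho^{-1/2}Z_U\rho^{-1/2}/d^2$, the inverse being taken on the support. This effect occurs with probability $\mathrm{Tr}[Z_UC_{\mathcal M}]$. Hence $O(\ell_d^2/\eta^2)$ runs detect any channel within $\delta(U)/2$ of the target, with constant confidence. The measurement is in general a joint one, and a decomposition into local measurements may need more runs.

## 5. Separable operations

One might expect the factor $\ell_d$ to be an artefact of Lemma 1. We now show that it is not.

**Theorem 2.** *There is a universal constant $c$ with the following property. For all sufficiently large $d$ and all $0<\theta\le\pi$, there are a gate $U$ and a separable channel $\mathcal S$ with*

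$$\eta(U)\ge\tfrac12\sin\tfrac\theta2,\qquad\Delta(\mathcal S,\mathcal U)\le c\,\theta/\ell_d .$$

*Consequently, every witness for this gate has radius $O(\eta(U)/\ell_d)$.*

The construction combines the classical unboundedness of triangular truncation, which underlies Kahan's inequality [11], with entanglement spread over many scales, as in embezzling states [12]. The separable decompositions use the standard averaging over random phases (cf. Ref. [13]).

*Proof. Step 1: the gate.* Let $N$ be the largest integer with $N^{N+1}\le d$, so that $\ell_d=O(\ln N)$. Choose disjoint sets $I_1,\dots,I_N$ of non-zero basis labels with $|I_n|=N^n$. Define

$$|\Phi_n\rangle=N^{-n/2}\sum_{i\in I_n}|ii\rangle,\qquad L=\sum_{m<n}\frac{\mathrm i}{n-m}|\Phi_m\rangle\langle\Phi_n|=R+\mathrm iH,$$

with $R$ and $H$ Hermitian. The off-diagonal entries of $R$ are $\mathrm i/[2(n-m)]$, so Hilbert's inequality gives $\|R\|\le\pi/2$. Those of $H$ are $1/(2|n-m|)$. Evaluating $H$ on the uniform superposition of the $\Phi_n$ gives $h:=\|H\|\ge\ln N-1$. Set

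$$U=e^{\mathrm i\theta H/h},\qquad M=e^{\theta L/h}.$$

Then $\|U-\mathbb 1\|=2\sin(\theta/2)$, and Eq. (11) gives the bound on $\eta(U)$. The Dyson series gives

$$\|M-U\|\le\mu:=e^{\pi\theta/2h}-1=O(\theta/\ln N).$$

*Step 2: a separable map containing $M$.* Since $L$ is strictly triangular,

$$M=\mathbb 1+\sum_{m<n}t_{mn}|\Phi_m\rangle\langle\Phi_n|,\qquad|t_{mn}|\le\theta+\mu .$$

Equivalently, $M=\mathbb 1+\sum_es_e\,E_e\otimes E_e$. Here $e=(j,i)$ runs over $j\in I_m$, $i\in I_n$ with $m<n$, and $E_e=|j\rangle\langle i|$, $s_e=t_{mn}N^{-(m+n)/2}$. For each fixed $i\in I_n$,

$$\sum_j|s_{(j,i)}|=\sum_{m<n}|t_{mn}|N^{(m-n)/2}\le\gamma:=\frac{\theta+\mu}{\sqrt N-1}.$$

For large $N$ we have $\mu,\gamma\le1$. Let the $\omega_e$ be independent and uniform on $\{\pm1,\pm\mathrm i\}$, and put

$$K_\omega=\Big(\mathbb 1+\sum_e\omega_e\sqrt{s_e}\,E_e\Big)\otimes\Big(\mathbb 1+\sum_e\bar\omega_e\sqrt{s_e}\,E_e\Big).$$

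The map $\mathcal S_0=\mathbb E\,K_\omega(\cdot)K_\omega^\dagger$ is separable. The functions $1$, $\omega_e$, $\bar\omega_e$ and $\omega_e\bar\omega_f$ with $e\ne f$ are orthonormal. Hence $\mathcal S_0$ also has the Kraus operators

$$M,\qquad\sqrt{s_e}\,E_e\otimes\mathbb 1,\qquad\sqrt{s_e}\,\mathbb 1\otimes E_e,\qquad\sqrt{s_e}\sqrt{s_f}\,E_e\otimes E_f\quad(e\ne f).$$

It follows that $\mathbb E\,K_\omega^\dagger K_\omega=M^\dagger M+\Gamma$, where $\Gamma$ is diagonal in the product basis and $0\le\Gamma\le3\gamma$.

*Step 3: trace preservation.* Let $P=\sum_i|ii\rangle\langle ii|$ and $\kappa=3\mu$. The operator $X=M^\dagger M-\mathbb 1$ is supported on $P$ and has norm at most $\kappa$. We claim that $2\kappa\mathbb 1-X$ is separable.

For $|\zeta\rangle=\sum_i\zeta_i|ii\rangle$, average the projector on $\sum_i\omega_i\sqrt{\zeta_i}|i\rangle\otimes\sum_j\bar\omega_j\sqrt{\zeta_j}|j\rangle$ over independent phases. This shows that

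$$|\zeta\rangle\langle\zeta|+\sum_{i\ne j}|\zeta_i\zeta_j|\,|ij\rangle\langle ij|$$

is separable. Apply this to each term of a spectral decomposition of $Y=\kappa P-X\ge0$. The diagonal entries of $Y$ are at most $2\kappa$, so by the Cauchy–Schwarz inequality the total coefficient of each $|ij\rangle\langle ij|$ is at most $2\kappa$. Thus $Y+2\kappa(\mathbb 1-P)$ is separable. Adding $\kappa P$ proves the claim.

With $\sigma=2\kappa+3\gamma$, the operator

$$Q=(1+\sigma)\mathbb 1-M^\dagger M-\Gamma=(2\kappa\mathbb 1-X)+(3\gamma\mathbb 1-\Gamma)$$

is therefore separable. Consequently

$$\mathcal S(\rho)=\frac{\mathcal S_0(\rho)+\mathrm{Tr}[Q\rho]\,|00\rangle\langle00|}{1+\sigma}$$

is a separable, trace-preserving channel.

One of its Kraus operators is $M'=M/\sqrt{1+\sigma}$, and $\|M'-U\|\le\nu:=\mu+\sigma/2$. This term differs from $\mathcal U$ by at most $2\nu$ in diamond norm. The other Kraus operators form a map of diamond norm $\|\mathbb 1-M'^\dagger M'\|\le2\nu$. Hence $\Delta(\mathcal S,\mathcal U)\le2\nu=O(\theta/\ln N)$. ∎

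For $\theta=\pi$, these gates stay at distance at least $1/2$ from every non-entangling gate, while separable channels implement them with vanishing error as $d\to\infty$.

## 6. Two-qubit gates

The constant in Theorem 1 is not useful in small dimension. For two qubits we give instead an exact solution in the noise model of Refs. [3, 4]. Let $p_*(U)$ be the least $p$ such that $(1-p)\,\mathcal U+p\,\mathcal N$ is BE for some channel $\mathcal N$. In this section it matters that each of the three components of a BE operation is itself a channel.

Up to local unitaries, $U=\sum_{j=1}^4e^{\mathrm i\phi_j}P_j$, where the $P_j$ are the Bell projectors [14]. The sixteen operators $\sum_j\pm P_j$ are exactly $\pm\sigma_k\otimes\sigma_k$ and $\pm S(\sigma_k\otimes\sigma_k)$, with $\sigma_0=\mathbb 1$ and $\sigma_1,\sigma_2,\sigma_3$ the Pauli operators. They belong to $G$, and composition with elements of $G$ preserves the BE set.

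We may therefore reduce the phases modulo $\pi$ and order them as $0\le\phi_1\le\dots\le\phi_4<\pi$. Extend them by $\phi_{j+4}=\phi_j+\pi$, and define

$$\xi=\sum_{j=1}^4\sin\frac{\phi_{j+1}-\phi_j}2,\qquad m_j=\frac{\phi_j+\phi_{j+1}}2,\qquad O=\sum_{j=1}^4o_jP_j,\qquad o_j=2\int_{m_{j-1}}^{m_j}e^{\mathrm it}\,dt .$$

Geometrically, $4\xi$ is the perimeter of the convex hull of the points $\pm e^{\mathrm i\phi_j}$.

**Theorem 3.** *Every two-qubit gate has $p_*(U)=1-\xi^{-2}$. The single witness $W_O=\mathbb 1-|O\rangle\langle O|$ detects $(1-p)\,\mathcal U+p\,\mathcal N$ for all $p<p_*(U)$ and all channels $\mathcal N$.*

*Proof.* We first check that $W_O$ is a witness. For any choice of signs,

$$\Big|\sum_j\pm o_j\Big|\le2\max_\vartheta\int_{m_0}^{m_0+\pi}|\cos(t-\vartheta)|\,dt=4. \tag{12}$$

Both $O$ and $SO$ are linear combinations of the $\sigma_k\otimes\sigma_k$, and by Eq. (12) all the coefficients have modulus at most $1$. These moduli are the Schmidt coefficients of $|O\rangle$ across $AC|BD$ and $AD|BC$. By Eq. (4), $W_O$ is non-negative on the first two classes of channels.

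An EB channel has Kraus operators $|a_k\rangle\langle b_k|$ with $\|a_k\|=1$ and $\sum_k|b_k\rangle\langle b_k|=\mathbb 1$. For it,

$$\langle O|C_{\mathcal M}|O\rangle=\frac1{16}\sum_k|\langle b_k|O^\dagger|a_k\rangle|^2\le\frac1{16}\sum_j|o_j|^2\le1 .$$

The last step follows by averaging the square of Eq. (12) over the signs.

Next,

$$\mathrm{Re}\langle O|U\rangle=\frac12\sum_{j=1}^4\int_{m_{j-1}}^{m_j}\cos(t-\phi_j)\,dt=\xi .$$

The expectation of $W_O$ on the noisy gate is thus at most $1-(1-p)\xi^2$, which is negative for $p<1-\xi^{-2}$.

For the converse we expand $U$ in non-entangling gates, as is done with product gates in Refs. [4, 15]. Let $G_j=\sum_{i\le j}P_i-\sum_{i>j}P_i\in G$. A telescoping sum gives

$$U=\sum_{j=1}^4a_jG_j,\qquad a_j=\tfrac12\big(e^{\mathrm i\phi_j}-e^{\mathrm i\phi_{j+1}}\big),\qquad\sum_j|a_j|=\xi .$$

The channel $\mathcal B$ that applies $G_j$ with probability $|a_j|/\xi$ is BE. By the Cauchy–Schwarz inequality, $C_U\le\xi^2C_{\mathcal B}$. Hence $\mathcal B=\xi^{-2}\,\mathcal U+(1-\xi^{-2})\,\mathcal N$ for some channel $\mathcal N$. ∎

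The table compares $p_*$ with the noise weight that the witness of Ref. [2] tolerates for all $\mathcal N$.

| Gate | Gaps $\phi_{j+1}-\phi_j$ (unordered) | $1-\alpha_{BE}^2$ | $p_*$ |
|---|---|---|---|
| $e^{\mathrm i\theta\sigma_z\otimes\sigma_z}$, $0\le\theta\le\frac\pi4$ | $0,\,0,\,2\theta,\,\pi-2\theta$ | $\sin^2\theta$ | $\frac{\sin2\theta}{1+\sin2\theta}$ |
| CNOT; the gate $V$ of Ref. [2] | $0,0,\frac\pi2,\frac\pi2$ | $1/2$ | $1/2$ |
| $\sqrt{\mathrm{SWAP}}$ | $0,0,\frac\pi2,\frac\pi2$ | $3/8$ | $1/2$ |
| $\sqrt{\mathrm{iSWAP}}$ | $0,\frac\pi4,\frac\pi4,\frac\pi2$ | $0.271$ | $0.539$ |
| $e^{\mathrm i\frac\pi8(2\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)}$ (B gate) | $\frac\pi4,\frac\pi4,\frac\pi4,\frac\pi4$ | $0.573$ | $0.573$ |

The value $1/2$ for the CNOT agrees with Ref. [3]. In general, mixing the classes is essential: $\sqrt{\mathrm{SWAP}}$ needs noise weight $0.708$ to become separable [4], but only $1/2$ to become BE. By strict concavity of the sine, $\xi$ is largest exactly when the four gaps are equal. The B gate is therefore the most robust two-qubit gate, with $p_*=(6-\sqrt2)/8$.

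The experimental scheme is the same as in Ref. [2]. One prepares $|\alpha\rangle$, applies the gate to $AB$, and estimates $W_O$ from local Pauli measurements.

## 7. Conclusions

We have shown that every gate can be detected as not BE with error tolerance $\Omega(\eta/\log\log d)$, and that this order cannot be improved by any witness. The same witness also rules out CCOP channels and PPT operations. For two qubits we have obtained the exact threshold of every gate under arbitrary probabilistic noise, together with an explicit optimal witness. We have not optimized the constant in Theorem 1. We also leave open whether the factor $\log\log d$ remains necessary when separable channels are replaced by local operations and classical communication.
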